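\documentclass[11pt, reqno]{amsart}
\usepackage[margin=90pt]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Any-dimensional Positivstellens\"atze without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Positivity certificates that hold uniformly in the dimension are usually derived from permutation symmetry. We prove two such Positivstellens\"atze with no symmetry assumption. The first bounds the exponent in Reznick's theorem for every positive definite form. The bound involves the degree, the minimum and a norm of the coefficients, but not the number of variables. In particular, it makes a theorem of Debus and Schabert on symmetric functions effective. The second extends P\'olya's theorem to variables indexed by an arrangement of subspaces, such as the entries of a tensor or the values of a function on a finite vector space. After multiplication by a dimension-free power of $\sum X_a^2$, a positive definite form compatible with the arrangement splits into non-negative forms supported on subspaces of bounded dimension. In the two cases just named, these become sums of squares under a dimension-free power substitution. As an application we obtain an any-dimensional Positivstellensatz for the general linear groups over a finite field.
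\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be a positive definite form in $n$ variables and let $p_2=\sum_i X_i^2$. Reznick \cite{Rez95} showed that $p_2^kf$ is a sum of squares for large $k$. For even $f$, P\'olya \cite{Pol} showed that $p_2^kf$ eventually has non-negative coefficients. The two theorems behave differently as $n$ grows. The bound of Powers and Reznick \cite{PR} for P\'olya's exponent does not involve $n$, whereas Reznick's bound is linear in $n$. Its dependence on the minimum of $f$ has since been improved \cite{FF,Blo}, but these bounds still depend on $n$.

Certificates that are uniform in $n$ were asked for by Levin and Chandrasekaran \cite{LC}, who study sequences of permutation invariant problems by means of representation stability. Debus and Schabert \cite{DS} found the first ones for symmetric functions. They proved that one Reznick exponent works for all truncations of a homogeneous polynomial in the power sums $p_2,p_3,\dots$ that is bounded away from zero on the sphere. Their proof classifies the characters of the invariant ring and gives no bound on the exponent. They ask for such a bound, and whether representation stability leads to stronger statements \cite[Section~8]{DS}. The positive margin cannot be dropped \cite{DS2}.

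We show that symmetry is not needed. Dimension-free certificates already follow from bounds on the coefficients and from the way in which the variables occur in the monomials. In the resulting classes of forms the number of free parameters grows with $n$, so there is no finite-dimensional space of invariants to work in.

Two earlier results without symmetry are close to ours. Barak, Kelner and Steurer \cite{BKS14} showed that certificates of degree logarithmic in $n$ suffice for the approximate maximization of forms with non-negative coefficients. Jeronimo, Wu and Xu \cite{JWX} proved a dimension-free de Finetti theorem in the Hilbert--Schmidt norm, which gives dimension-free certificates for Hermitian quartics of bounded Hilbert--Schmidt norm. Some hypothesis on $f$ is necessary. Already for quartics with a Gram matrix of bounded operator norm, the degree has to grow with $n$ \cite{HNW}.

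\subsection*{Main contributions}
Our first result (Theorem \ref{thm:reznick}) does for Reznick's theorem what the Powers--Reznick bound does for P\'olya's. We define a norm $\Vert f\Vert_*$ that interpolates between the largest coefficient and the Hilbert--Schmidt norm. For \emph{every} form $f$ of degree $2d$ with minimum $\lambda>0$ on the sphere, we prove that $p_2^kf$ is a sum of squares whenever
\[ k\geq C_d\,(\Vert f\Vert_*/\lambda)^4 .\]
It follows that \cite[Theorem~3.7]{DS} holds, with a polynomial bound, for all forms with bounded coefficients in which no variable has exponent one (Corollary \ref{cor:series}). It also follows that the Reznick exponent of a symmetric form is bounded in terms of its degree and the ratio of its extrema alone (Corollary \ref{cor:symmetric}).

Our second result (Theorem \ref{thm:polya}) reaches forms such as $\tr(XX^\top XX^\top)$ in the entries of a matrix, where most variables do have exponent one. We attach a subspace of dimension at most $r$ to each variable. A form is \emph{balanced} if each monomial has two halves that span the same subspace. For a positive definite balanced form we split $p_2^kf$ into non-negative forms, each supported on a subspace of dimension at most $r(k+d)$. The exponent $k$ is explicit and does not depend on the arrangement or on the field. If subspaces of bounded dimension carry boundedly many variables, then
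\[ \Big(\sum_a X_a^{2q}\Big)^k f\big((X_a^q)_a\big) \]
is a sum of squares for an odd $q$ that is again independent of the number of variables.

Two consequences are an approximate degree principle without symmetry (Corollary \ref{cor:degree}) and a Positivstellensatz for invariants of $\GL_\infty(\F)$, where $\F$ is a finite field (Corollary \ref{cor:GL}).

\subsection*{Notation}
Variables $X_a$ are indexed by a finite set $\Omega$, often $\Omega=[n]$, and $p_j=\sum_a X_a^j$. For $\alpha\in\Omega^j$ we put $X_\alpha=X_{\alpha_1}\cdots X_{\alpha_j}$, and we use the same notation for other vectors. For an exponent vector $\gamma$ we write $X^\gamma$. We abbreviate ``sum of squares'' by \emph{sos}. The minimum of a form $f$ on the unit sphere is $\lambda(f)$.

The Euclidean norm of a vector is $|x|$, that of a tensor is $\Vert H\Vert_2$, and $\Vert M\Vert_\op$ is the operator norm of a matrix. For a form $h$ of degree $e$, the Hilbert--Schmidt (or Bombieri) norm $\Vert h\Vert_2$ is the least $\Vert H\Vert_2$ with $h=\langle H,X^{\otimes e}\rangle$. The symbol $C_d$ denotes a positive constant that depends only on $d$ and may change from line to line. Logarithms are natural.

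An element $u$ of a convex cone $C$ in a real vector space is an \emph{order unit} if for each vector $g$ there is $c>0$ with $cu+g\in C$. In that case, by Eidelheit's separation theorem, each $g\notin C$ admits a linear functional that is non-negative on $C$, equal to $1$ at $u$ and non-positive at $g$ (see \cite{BSS}).

\section{Two norms on forms}
In this section we introduce the quantities that replace the number of variables in our bounds.

\subsection{The mixed norm}
\begin{definition}
The \emph{mixed norm} $\Vert f\Vert_*$ of a form $f\in\R[X_1,\dots,X_n]$ of degree $2d$ is the least $L$ for which we can write
\begin{equation}\label{eq:mixed}
f=\sum_{j=0}^d\ \sum_{\alpha\in[n]^j}X_\alpha^2\,h_\alpha
\end{equation}
with forms $h_\alpha$ of degree $2d-2j$ that satisfy $\Vert h_\alpha\Vert_2\leq L$.
\end{definition}
The bound is imposed on each $h_\alpha$ separately. Clearly $\Vert f\Vert_*\leq\Vert f\Vert_2$ and $\Vert p_2^d\Vert_*\leq1$, and on the sphere $|f|\leq(d+1)\Vert f\Vert_*$. For instance, the form
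\[ \sum_{i,j}c_{ij}X_i^2X_j^2+\sum_iX_i^2\langle u_i,X\rangle\langle v_i,X\rangle+\int\langle u,X\rangle^4\,\mathrm{d}\mu(u) \]
has mixed norm at most $1$ for all $c_{ij}\in[-1,1]$, all unit vectors $u_i,v_i$ and every signed measure $\mu$ of total variation at most $1$ on the sphere.

\begin{lemma}\label{lem:norm}
Let $f$ be a form of degree $2d$ in $n$ variables.
\begin{enumerate}
\item If the coefficients of $f$ lie in $[-L,L]$ and no variable has exponent exactly one in a monomial of $f$, then $\Vert f\Vert_*\leq2^dL$.
\item If $f$ is symmetric, then $\Vert f\Vert_*\leq C_d\max_{|x|=1}|f(x)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write each monomial as $X_\alpha^2\prod_{i\in S}X_i$, where $S$ indexes the variables with odd exponent. By assumption every $i\in S$ occurs in $\alpha$. So each $\alpha$ is used for at most $2^d$ monomials.

(2) It suffices to treat $n\geq2d$. Put $q_1=p_1/\sqrt n$ and $q_j=p_j$ for $j\geq2$. Write $f=\sum_{\pi\vdash2d}c_\pi q_\pi$, where $q_\pi=\prod_iq_{\pi_i}$. Since $q_j=\sum_iX_i^2\cdot X_i^{j-2}$ for $j\geq2$, each $q_\pi$ has a representation \eqref{eq:mixed} in which every non-zero $h_\alpha$ is a product of linear forms of norm $1$. Hence $\Vert f\Vert_*\leq\sum|c_\pi|$.

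If the claim fails, there is therefore a sequence of symmetric forms with $\sum|c_\pi|=1$ whose maximal absolute values on the sphere tend to $0$. We may assume that the coefficient vectors converge to some $c\neq0$. For fixed $n\geq 2d$ the $q_\pi$ are linearly independent, so $n\to\infty$. Fix $z\in\R^{2d}$ and $a\in\R$, and evaluate at the bounded sequence $(z,0,\dots,0)+an^{-1/2}(1,\dots,1)$. Then
\[ (q_1,q_2,q_3,\dots,q_{2d})\to\big(a,\ p_2(z)+a^2,\ p_3(z),\dots,p_{2d}(z)\big). \]
These limits are algebraically independent polynomials in $(a,z)$, and $c$ gives a relation between them. This is a contradiction.
\end{proof}

\subsection{Balanced forms}
Let $(S,+)$ be a commutative monoid and let $w:\Omega\to S$ be a map. For $\alpha\in\Omega^j$ we set $w(\alpha)=w(\alpha_1)+\dots+w(\alpha_j)$.

\begin{definition}
A form $f$ of degree $2d$ is \emph{balanced} with respect to $w$ if
\begin{equation}\label{eq:balanced}
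f=\sum_{\alpha,\beta\in\Omega^d}M_{\alpha\beta}X_\alpha X_\beta
\end{equation}
for a symmetric matrix $M$ with $M_{\alpha\beta}=0$ whenever $w(\alpha)\neq w(\beta)$. The least value of $\Vert M\Vert_\op$ is denoted by $\Vert f\Vert_w$.
\end{definition}

\begin{definition}
An \emph{arrangement of rank $r$} is a family $(V_a)_{a\in\Omega}$ of subspaces of dimension at most $r$ in a vector space over some field. Here $S$ is the monoid of all subspaces under addition, and $w(a)=V_a$. For a subspace $U$ let $\Omega(U)=\{a\mid V_a\subset U\}$. The arrangement has \emph{growth} $b:\N\to\N$ if $|\Omega(U)|\leq b(m)$ whenever $\dim U\leq m$.
\end{definition}

For an arrangement of growth $b$, the diagonal blocks of $M$ have size at most $b(rd)^d$. So a balanced form with coefficients in $[-L,L]$ satisfies $\Vert f\Vert_w\leq b(rd)^dL$.

\begin{example}\label{ex:balanced}
\begin{enumerate}
\item Let $\Omega=[n]$, $S=\N_0^n$ and $w(i)=e_i$. The balanced forms are the even forms of P\'olya's theorem.
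\item For the entries of a tensor, let $\Omega=[n]^r$ and $V_a=\operatorname{span}(e_{a_1},\dots,e_{a_r})$. The growth is $b(m)=m^r$. A form is balanced if each of its monomials is a product of two monomials of degree $d$ that use the same set of indices. For instance,
\[ \sum_{i,j,k,l}c_{ijkl}\,X_{ij}X_{kl}\cdot X_{il}X_{kj} \]
is balanced with norm at most $1$ for arbitrary $c_{ijkl}\in[-1,1]$.
\item Let $\F$ be a finite field, $\Omega=(\F^n)^r$ and $V_a=\operatorname{span}(a_1,\dots,a_r)$. The growth is $b(m)=|\F|^{rm}$. We return to this case in Section \ref{sec:GL}.
\end{enumerate}
\end{example}

\section{Positivstellens\"atze without symmetry}
We state the two Positivstellens\"atze and deduce them from auxiliary results, which are proved in Sections \ref{sec:pseudo}--\ref{sec:power}.

\subsection{A dimension-free Reznick Positivstellensatz}
We will use the following bound.

\begin{theorem}[\cite{PR} Theorem 1]\label{thm:PR}
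Let $Q(Z_0,\dots,Z_n)$ be a form of degree $d$ with coefficients in $[-L,L]$, and suppose $Q\geq\eta>0$ on the standard simplex. If $t\in\N$ and $t>\binom d2L/\eta-d$, then $(Z_0+\dots+Z_n)^tQ$ has positive coefficients.
\end{theorem}

Its counterpart for arbitrary forms reads as follows.

\begin{theorem}\label{thm:reznick}
Let $f$ be a positive definite form of degree $2d$ in any number of variables. Then $p_2^kf$ is sos for every integer
\[ k\geq C_d\left(\frac{\Vert f\Vert_*}{\lambda(f)}\right)^4 .\]
\end{theorem}

The proof is by duality. Let $\mathcal C_K$ be the cone of all polynomials $\sigma+(1-p_2)h$, where $\sigma$ is sos of degree at most $2K$ and $\deg h\leq2K-2$. Note that $\mathcal C_K\cdot\mathcal C_{K'}\subset\mathcal C_{K+K'}$. We have $1-X_\alpha^2\in\mathcal C_K$ for all monomials $X_\alpha$ of degree at most $K$, so $1$ is an order unit of $\mathcal C_K$ in $\R[X]_{\leq2K}$. A \emph{pseudo-expectation of level $K$} is a linear functional $\E$ on $\R[X]_{\leq2K}$ with $\E(1)=1$ that is non-negative on $\mathcal C_K$. Its \emph{mean} $m=\E(X)\in\R^n$ satisfies $|m|\leq1$. For $K\geq d+1$ we put $Y=X-m$ and
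\[ \delta(\E)=\max_{0\leq j\leq d}\ \sum_{\alpha\in[n]^j}\big\Vert\E(Y_\alpha^2\,YY^\top)\big\Vert_\op .\]
We will repeatedly use that
\begin{equation}\label{eq:ball}
4-|Y|^2=|X+m|^2+2(1-|m|^2)+2(1-p_2)\in\mathcal C_1 .
\end{equation}

The argument has three steps. Every pseudo-expectation is a mixture of ones with small $\delta$ (Lemma \ref{lem:pinning}). If $\delta$ is small, then random sign changes of the coordinates of $Y$ hardly affect $\E(f)$ (Lemma \ref{lem:signs}). Averaging over the signs produces an even polynomial in $Y$, to which Theorem \ref{thm:PR} applies.

\begin{proof}[Proof of Theorem \ref{thm:reznick}]
Let $L=\Vert f\Vert_*$ and $\lambda=\lambda(f)\leq(d+1)L$. The form $g=f-\lambda p_2^d$ is non-negative on $\R^n$ and $\Vert g\Vert_*\leq(d+2)L$.

First let $\E$ have level $t+3d$, where $t$ is chosen below, and let $m$ be its mean. Define the polynomial $Q$ by
\[ Q(Y_1^2,\dots,Y_n^2)=2^{-n}\sum_{s\in\{\pm1\}^n}g(m_1+s_1Y_1,\dots,m_n+s_nY_n). \]
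It has degree at most $d$ and is non-negative on $\R_{\geq0}^n$. By Lemma \ref{lem:signs} its coefficients are bounded by $C_dL$, and
\[ \E(g)\geq\E\big(Q(Y_1^2,\dots,Y_n^2)\big)-C_dL\sqrt{\delta(\E)} .\]
Homogenize $Q(4Z_1,\dots,4Z_n)+\lambda/4$ to degree $d$ with the linear form $Z_0+\dots+Z_n$. The resulting form $\widehat Q$ is at least $\lambda/4$ on the simplex. Its coefficients are bounded by $C_dL$, since a monomial of degree $d$ has at most $2^d$ divisors. By Theorem \ref{thm:PR} the form $(\sum Z_i)^t\widehat Q$ has positive coefficients for $t=\lceil C_dL/\lambda\rceil$. Now substitute $Z_i=Y_i^2/4$ for $i\geq1$ and $Z_0=1-|Y|^2/4$. These polynomials sum to $1$ and lie in $\mathcal C_1$ by \eqref{eq:ball}. Thus $Q(Y_1^2,\dots,Y_n^2)+\lambda/4\in\mathcal C_{t+d}$, and we obtain
\begin{equation}\label{eq:onepiece}
\E(f)=\lambda+\E(g)\geq\tfrac34\lambda-C_dL\sqrt{\delta(\E)} .
\end{equation}

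Next let $\E$ have level $K=(d+1)J+t+3d$. Decompose it by Lemma \ref{lem:pinning} and apply \eqref{eq:onepiece} to each part. Jensen's inequality gives $\E(f)\geq\frac34\lambda-C_dLJ^{-1/4}$. This is positive for $J=\lceil C_d(L/\lambda)^4\rceil$. Since $\E$ was arbitrary, the separation theorem shows that $f\in\mathcal C_K$. Moreover $K\leq C_d(L/\lambda)^4$, because $L/\lambda\geq1/(d+1)$.

So on the sphere $f$ is a sum of squares of polynomials of degree at most $K$. Averaging over $x\mapsto-x$, we may assume that each of them is an even or an odd function. On the sphere it then agrees with a form of degree $K$ or $K-1$. Hence $p_2^{K-d}f=\sum G_i^2+p_2\sum H_i^2$ for forms $G_i$ of degree $K$ and $H_i$ of degree $K-1$.
\end{proof}

Lemma \ref{lem:norm} now gives two corollaries. For a power series $f$ in $X_1,X_2,\dots$ we denote by $f^{(n)}$ its truncation to the first $n$ variables.

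\begin{corollary}\label{cor:series}
Let $f$ be a homogeneous power series of degree $2d$ with coefficients in $[-L,L]$ in which no variable occurs with exponent exactly one. If $\lambda(f^{(n)})\geq\varepsilon>0$ for all $n$, then $(p_2^kf)^{(n)}$ is sos for all $n$ and all $k\geq C_d(L/\varepsilon)^4$.
\end{corollary}

For a symmetric function, the condition on the exponents says that $p_1$ does not appear. So Corollary \ref{cor:series} contains \cite[Theorem~3.7]{DS} and supplies the bound asked for there. It applies equally to quasisymmetric functions and to series with no invariance at all. In the next statement $p_1$ may appear, and the coefficients may depend on $n$.

\begin{corollary}\label{cor:symmetric}
Let $f$ be a symmetric form of degree $2d$ with $0<\varepsilon\leq f\leq1$ on the unit sphere of $\R^n$. Then $p_2^kf$ is sos for all $k\geq C_d\,\varepsilon^{-4}$.
\end{corollary}

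\subsection{A P\'olya Positivstellensatz for arrangements}
P\'olya's theorem says that the multigraded components of $p_2^kf$ are eventually non-negative. This formulation makes sense for every monoid. Let $f$ be as in \eqref{eq:balanced}, let $k\geq1$ and put $t=k+d$. For $u\in S$ we define
\[ f_u=\sum_{\substack{\alpha,\beta\in\Omega^d,\ \rho\in\Omega^k\\ w(\alpha)+w(\rho)=u}}M_{\alpha\beta}X_\alpha X_\beta X_\rho^2
\qquad\text{and}\qquad
N_u=\sum_{\substack{\sigma\in\Omega^t\\ w(\sigma)=u}}X_\sigma^2 .\]
Then $\sum_uf_u=p_2^kf$ and $\sum_uN_u=p_2^t$. We only consider those $u$ with $N_u\neq0$. Every variable of $f_u$ occurs in $N_u$. Let $\lambda_u$ be the minimum of $f$ over the unit vectors supported on the variables of $N_u$.

\begin{definition}
A \emph{ladder} for $u$ is a sequence of pairs $(a_i,\rho_i)\in\Omega\times\Omega^{t-1}$ such that $w(a_i)+w(\rho_i)=u$ for all $i$, and $w(a_i)+w(\rho_j)\neq u$ for all $i<j$.
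\end{definition}

\begin{proposition}\label{prop:graded}
If every ladder for $u$ has length at most $D$, then on $\R^\Omega$
\[ f_u\geq\left(\lambda_u-\Vert M\Vert_\op\sqrt{\frac{2d(d-1)\log D}{k+1}}\ \right)N_u .\]
\end{proposition}

In Example \ref{ex:balanced} (1) each $f_u$ is a single term and we can take $D=t$, so we recover P\'olya's theorem. For an arrangement of rank $r$ we show in Lemma \ref{lem:exterior} that we can take $D=(rt+1)^r$, however many variables occur in $f_u$. This leads to the second main result.

\begin{theorem}\label{thm:polya}
Let $f$ be a positive definite form of degree $2d$ that is balanced for an arrangement of rank $r$. Let $\kappa\geq\Vert f\Vert_w/\lambda(f)$, and put
\[ B=8d^2r\kappa^2\qquad\text{and}\qquad k=\lceil3B\log B\rceil .\]
\begin{enumerate}
\item The form $p_2^kf$ is a sum of non-negative forms $f_U$, where $U$ runs over subspaces of dimension at most $r(k+d)$ and $f_U$ involves only variables indexed by $\Omega(U)$.
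\item If the arrangement has growth $b$, then there is an odd $q\in\N$, depending only on $d,r,\kappa$ and $b$, such that $\big(\sum_aX_a^{2q}\big)^kf\big((X_a^q)_a\big)$ is sos.
\end{enumerate}
\end{theorem}

Since $q$ is odd, the substitution is a bijection of $\R^\Omega$. So (2) does certify that $f$ is non-negative.

\begin{proof}
Scale $f$ so that $\lambda(f)=1$, and choose $M$ with $\Vert M\Vert_\op\leq\kappa$. Then $\kappa\geq1$, so $B\geq8$ and $d,r\leq B/8$. Hence $t=k+d\leq4B\log B$ and $rt+1\leq B^3$. By Lemma \ref{lem:exterior} we may use $D=B^{3r}$ in Proposition \ref{prop:graded}. The square of the error term is then at most $2d^2r\kappa^2/B=1/4$. Since $\lambda_U\geq1$, we get $f_U\geq\frac12N_U$ for all $U$. This proves (1).

In the situation of (2), each $f_U$ has at most $m=b(rt)$ variables and its coefficients are bounded by $\kappa m^{2t}$. Let $A$ be the set of exponent vectors of the monomials $X_\sigma$ with $\sigma\in\Omega^t$ and $w(\sigma)=U$. Then $f_U$ is supported on $A+A$, and $f_U\geq\frac12\sum_{\gamma\in A}X^{2\gamma}$. Up to renaming the variables, $A$ is one of the finitely many sets of exponent vectors of degree $t$ in $m$ variables. Proposition \ref{prop:power} gives an odd exponent for each of these sets, and we let $q$ be their product. Then every $f_U((X_a^q)_a)$ is sos, and we sum over $U$.
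\end{proof}

Summing the inequalities of Proposition \ref{prop:graded} also locates the minimum of $f$. The result may be compared with the degree principle for symmetric polynomials \cite{Tim,Rie}.

\begin{corollary}\label{cor:degree}
Let $f$ be a form of degree $2d$ that is balanced for an arrangement of rank $r$, and let $t>d$. Then there are a subspace $U$ of dimension at most $rt$ and a unit vector $x$ supported on $\Omega(U)$ with
\[ f(x)\leq\lambda(f)+\Vert f\Vert_w\sqrt{\frac{2d(d-1)\,r\log(rt+1)}{t-d+1}} .\]
\end{corollary}

\section{Pseudo-expectations and random signs}\label{sec:pseudo}
We prove the two lemmas used for Theorem \ref{thm:reznick}. Reweighting a pseudo-expectation until a bounded potential stops increasing is a standard technique, see \cite{BRS,BKS17}. Here the potential is the squared length of the mean, which is at most $1$ in every dimension.

\begin{lemma}\label{lem:pinning}
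Let $J\geq1$ and $K'\geq d+1$, and let $\E$ be a pseudo-expectation of level $K'+(d+1)J$. On $\R[X]_{\leq2K'}$ it is a finite convex combination $\sum_\nu\pi_\nu\E_\nu$ of pseudo-expectations of level $K'$ with
\[ \sum_\nu\pi_\nu\,\delta(\E_\nu)^2\leq\frac{4\cdot16^d}{J} .\]
\end{lemma}
\begin{proof}
We describe one splitting step. Let $j$ attain the maximum in $\delta(\E)$. For $\alpha\in[n]^j$ let $v_\alpha$ be a unit eigenvector for the largest eigenvalue of the positive semidefinite matrix $\E(Y_\alpha^2YY^\top)$. Consider the polynomials
\[ \omega_{\alpha,\pm}=4^{-j-1}Y_\alpha^2\,\big(2\pm\langle v_\alpha,Y\rangle\big)\qquad\text{and}\qquad\omega_0=1-4^{-j}|Y|^{2j} .\]
They sum to $1$. They lie in $\mathcal C_{d+1}$ by \eqref{eq:ball} and the identity $4(2\pm\langle v,Y\rangle)=|Y\pm2v|^2+4-|Y|^2$ for $|v|=1$.

Let $\omega$ be one of them. If $\E(\omega)>0$, then $h\mapsto\E(\omega h)/\E(\omega)$ is a pseudo-expectation $\E_\omega$ whose level is smaller by $d+1$. If $\E(\omega)=0$, then $h\mapsto\E(\omega h)$ vanishes at that level, because $1$ is an order unit. So $\E=\sum\E(\omega)\E_\omega$ at that level. The means $m_\omega$ average to $m$, and therefore
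\[ \sum_\omega\E(\omega)|m_\omega|^2-|m|^2=\sum_\omega\E(\omega)|m_\omega-m|^2\geq\Big(\sum_\omega|\E(\omega Y)|\Big)^2 .\]
Furthermore,
\[ |\E(\omega_{\alpha,+}Y)|+|\E(\omega_{\alpha,-}Y)|\geq\E\big((\omega_{\alpha,+}-\omega_{\alpha,-})\langle v_\alpha,Y\rangle\big)=\frac{\Vert\E(Y_\alpha^2YY^\top)\Vert_\op}{2\cdot4^j} .\]
Hence the step raises the average squared length of the mean by at least $\delta(\E)^2/(4\cdot16^d)$.

Perform $J$ rounds, splitting every part in each round. The total increase is at most $1$, so in some round it is at most $1/J$. The decomposition at the start of that round has the required property.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $\E$ have level at least $3d$. For $0\leq j\leq d$ and $1\leq l\leq2d$ we have
\[ \sum_{\alpha\in[n]^j}\big\Vert\E(Y_\alpha^2\,Y^{\otimes l})\big\Vert_2\leq C_d\sqrt{\delta(\E)} .\]
\end{lemma}
\begin{proof}
Put $\E_\alpha(h)=\E(Y_\alpha^2h)$, $c_\alpha=\E_\alpha(1)$ and $S_\alpha=\E_\alpha(YY^\top)$. By \eqref{eq:ball} we have $\tr S_\alpha\leq4c_\alpha$ and $\sum c_\alpha\leq4^j$. By the Cauchy--Schwarz inequality it suffices to show
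\[ \Vert\E_\alpha(Y^{\otimes l})\Vert_2^2\leq4^{l-1}c_\alpha\Vert S_\alpha\Vert_\op .\]
For $l=1$ this follows from $\E_\alpha(\langle v,Y\rangle)^2\leq c_\alpha\E_\alpha(\langle v,Y\rangle^2)$.

For $l\geq2$ take a second set of variables $X'$, and put $Y'=X'-m$ and $\theta=\langle Y,Y'\rangle$. The functional $\E_\alpha\otimes\E_\alpha$ is non-negative on squares of polynomials of degree at most $2d$ in each set of variables, since its moment matrix is a tensor product of positive semidefinite matrices. It also respects the two sphere equations. Modulo these,
\[ 2(4\pm\theta)=|Y\pm Y'|^2+(4-|Y|^2)+(4-|Y'|^2) \]
is a sum of squares of affine polynomials. The identity
\[ 2(4^{i+1}\pm\theta^{i+1})=(4+\theta)(4^i\pm\theta^i)+(4-\theta)(4^i\mp\theta^i) \]
then shows by induction that $\theta^2(4^{l-2}-\theta^{l-2})$ is, modulo the sphere equations, a sum of squares of polynomials of degree at most $l$ in each set. Therefore
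\[ \Vert\E_\alpha(Y^{\otimes l})\Vert_2^2=(\E_\alpha\otimes\E_\alpha)(\theta^l)\leq4^{l-2}\Vert S_\alpha\Vert_2^2\leq4^{l-2}\Vert S_\alpha\Vert_\op\tr S_\alpha .\qedhere\]
\end{proof}

For $s\in\{\pm1\}^n$ we write $sY=(s_1Y_1,\dots,s_nY_n)$.

\begin{lemma}\label{lem:signs}
Let $g$ be a form of degree $2d$, and let $\E$ have level at least $3d$ and mean $m$. The coefficients of $g(m+Y)$, as a polynomial in $Y$, are bounded by $C_d\Vert g\Vert_*$. For every $s\in\{\pm1\}^n$,
\[ \big|\E\big(g(m+sY)\big)-\E\big(g(m+Y)\big)\big|\leq C_d\Vert g\Vert_*\sqrt{\delta(\E)} .\]
\end{lemma}
\begin{proof}
Let $L=\Vert g\Vert_*$. Take a representation \eqref{eq:mixed} of $g$, with $h_\alpha=\langle H_\alpha,X^{\otimes(2d-2j)}\rangle$ and $\Vert H_\alpha\Vert_2\leq L$. We expand each factor of $X_\alpha^2$ as $Y_i^2+2m_iY_i+m_i^2$, and each tensor factor $X$ as $m+Y$. This splits the positions of $\alpha$ into three groups, and we call the corresponding subtuples $\beta,\gamma,\rho$. So $g(m+Y)$ is a sum of at most $C_d$ expressions
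\[ \sum_{\beta,\gamma,\rho}Y_\beta^2\;m_\gamma Y_\gamma\;m_\rho^2\;\langle H'_{\beta\gamma\rho},Y^{\otimes i}\rangle .\]
Here $H'_{\beta\gamma\rho}$ arises from $H_\alpha$ by contraction with copies of $m$, so its norm is at most $L$. For fixed $\beta$, let $G_\beta$ be the tensor whose slice at $\gamma$ is $m_\gamma\sum_\rho m_\rho^2H'_{\beta\gamma\rho}$. Since $\sum m_\gamma^2\leq1$ and $\sum m_\rho^2\leq1$, we have $\Vert G_\beta\Vert_2\leq L$. The expression becomes
\[ \sum_\beta Y_\beta^2\,\langle G_\beta,Y^{\otimes l}\rangle \]
for some $0\leq l\leq2d$. Each of its coefficients is a sum of at most $(2d)!$ entries of the tensors $G_\beta$. This proves the first claim.

Now replace $Y$ by $sY$. An expression with $l=0$ does not change. For $l\geq1$ only the signs of the entries of $G_\beta$ change. By Lemma \ref{lem:moments}, the value of $\E$ on such an expression is at most $C_dL\sqrt{\delta(\E)}$ in absolute value, both before and after the change.
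\end{proof}

\section{Ladders and exchangeable sequences}\label{sec:ladders}
In this section we prove Proposition \ref{prop:graded}. At a point $x$, the terms of $N_u(x)$ define an exchangeable random sequence. After conditioning on some of its entries, $d$ further entries are almost independent, and the square root of their common law yields a point at which we evaluate $f$. This use of entropy and square roots goes back to \cite{BKS14}, where the entropy bound $\log n$ is the source of the dependence on the dimension. We replace that bound by one in terms of ladders, using a random ordering in the spirit of Bollob\'as' theorem on set pairs \cite{Bol}. We write $I(\,\cdot\,;\,\cdot\,)$ for mutual information.

\begin{lemma}\label{lem:clocks}
Let $\mu$ and $\nu$ be positive weights on finite sets $\mathcal A$ and $\mathcal B$, and let $\emptyset\neq R\subset\mathcal A\times\mathcal B$. Suppose that every sequence of pairs $(a_i,b_i)\in R$ with $(a_i,b_j)\notin R$ for all $i<j$ has length at most $D$. If $(a,b)\in R$ is drawn with probability proportional to $\mu(a)\nu(b)$, then $I(a;b)\leq\log D$.
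\end{lemma}
\begin{proof}
Let $R_a\subset\mathcal B$ and $R^b\subset\mathcal A$ be the sections of $R$, and write $P$ for the law of $(a,b)$ and for its marginals. By Jensen's inequality,
\[ \exp I(a;b)\leq\sum_{(a,b)\in R}\frac{P(a,b)^2}{P(a)P(b)}=\sum_{(a,b)\in R}\frac{\mu(a)}{\mu(R^b)}\cdot\frac{\nu(b)}{\nu(R_a)} .\]
Order $\mathcal A$ and $\mathcal B$ by independent exponential random variables with rates $\mu(a)$ and $\nu(b)$. Call $(a,b)\in R$ \emph{leading} if $a$ comes first in $R^b$ and $b$ comes first in $R_a$. The last sum is the expected number of leading pairs.

Distinct leading pairs have distinct first entries. List them as $(a_1,b_1),(a_2,b_2),\dots$ in the order of these entries. For $i<j$ the element $a_i$ precedes the first element of $R^{b_j}$, so $(a_i,b_j)\notin R$. Hence there are never more than $D$ leading pairs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:graded}]
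Fix $x\in\R^\Omega$. If $N_u(x)=0$, then every term of $f_u(x)$ vanishes. Otherwise let $(s_1,\dots,s_t)$ be the random sequence that takes each value $\sigma$ with $w(\sigma)=u$ with probability $x_\sigma^2/N_u(x)$. It is exchangeable, because $S$ is commutative.

For $0\leq j\leq t-2$ put $c_j=I(s_1;s_2\mid s_3,\dots,s_{j+2})$. We apply Lemma \ref{lem:clocks} to the relation $w(a)+w(\rho)=u$ with the weights $x_a^2$ and $x_\rho^2$, omitting elements of weight zero. Together with the chain rule this gives
\[ c_0+\dots+c_{t-2}=I(s_1;s_2,\dots,s_t)\leq\log D .\]
Let $0\leq j\leq k$ and let $\tau$ be the tuple of the last $j$ entries. Given $\tau$, let $P_\tau$ be the law of $(s_1,\dots,s_d)$. Its $d$ marginals are all equal to some law $\nu_\tau$. Let $\Delta_\tau$ be the relative entropy of $P_\tau$ with respect to $\nu_\tau^{\otimes d}$. By the chain rule and exchangeability, its mean over $\tau$ is
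\[ \mathbb E\,\Delta_\tau=\sum_{i=2}^dI(s_i;s_1,\dots,s_{i-1}\mid\tau)=\sum_{i=2}^d\sum_{l=0}^{i-2}c_{j+l} .\]
Averaging over $j$ shows that we can fix $j$ such that
\begin{equation}\label{eq:entropy}
\mathbb E\,\Delta_\tau\leq\binom d2\frac{\log D}{k+1} .
\end{equation}

For a value $\tau$ of positive probability and $v\in S$, let $h_\tau(v)$ be the sum of $x_\rho^2/(N_u(x)\Pr(\tau))$ over all $\rho\in\Omega^k$ that end in $\tau$ and satisfy $v+w(\rho)=u$. Then $P_\tau(\alpha)=x_\alpha^2\,h_\tau(w(\alpha))$. Define unit vectors $\xi_\tau\in\R^{\Omega^d}$ and $z_\tau\in\R^\Omega$ by
\[ \xi_\tau(\alpha)=x_\alpha\sqrt{h_\tau(w(\alpha))}\qquad\text{and}\qquad z_\tau(a)=\sgn(x_a)\sqrt{\nu_\tau(a)} .\]
Since $M_{\alpha\beta}\neq0$ forces $w(\alpha)=w(\beta)$, we have
\begin{equation}\label{eq:average}
\mathbb E\,\langle\xi_\tau,M\xi_\tau\rangle=\sum_{\alpha,\beta}M_{\alpha\beta}\,x_\alpha x_\beta\;\mathbb E\,h_\tau(w(\alpha))=\frac{f_u(x)}{N_u(x)} .
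\end{equation}
Here the terms of $f_u(x)$ in which $\rho$ ends in a value of probability zero vanish, and so can be ignored.

The entries of $\xi_\tau$ and $z_\tau^{\otimes d}$ have matching signs. Hence Jensen's inequality gives
\[ \langle\xi_\tau,z_\tau^{\otimes d}\rangle=\sum_\alpha\sqrt{P_\tau(\alpha)\,\nu_\tau^{\otimes d}(\alpha)}\geq e^{-\Delta_\tau/2} .\]
For unit vectors $\xi,\zeta$ the matrix $\xi\xi^\top-\zeta\zeta^\top$ has trace norm $2\sqrt{1-\langle\xi,\zeta\rangle^2}$. Therefore
\[ \langle\xi_\tau,M\xi_\tau\rangle\geq f(z_\tau)-2\Vert M\Vert_\op\sqrt{\Delta_\tau} .\]
The vector $z_\tau$ is supported on the variables of $N_u$, so $f(z_\tau)\geq\lambda_u$. Taking the mean over $\tau$ and using \eqref{eq:entropy} and \eqref{eq:average} completes the proof.
\end{proof}

For arrangements, ladders are bounded by the exterior algebra argument of Lov\'asz \cite{Lov}.

\begin{lemma}\label{lem:exterior}
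In an arrangement of rank $r$, every ladder has length at most $(rt+1)^r$.
\end{lemma}
\begin{proof}
Let $(a_i,\rho_i)$ be a ladder for $U$. Put $W_i=w(\rho_i)$ and $m=\dim U\leq rt$. Choose $A_i\subset V_{a_i}$ with $A_i\oplus W_i=U$. Then $A_i+W_j\neq U$ for $i<j$. Fix $e\leq r$ and consider the indices with $\dim A_i=e$. Let $y_i\in\bigwedge^eU$ and $z_i\in\bigwedge^{m-e}U$ be the wedge products of bases of $A_i$ and $W_i$. Then $y_i\wedge z_i\neq0$, and $y_i\wedge z_j=0$ for $i<j$. So the $y_i$ are linearly independent. The length of the ladder is thus at most $\sum_{e\leq r}\binom me\leq(m+1)^r$.
\end{proof}

\section{Sums of squares after a power substitution}\label{sec:power}
The forms $f_U$ usually have real zeros, and a multiplier adapted to $f_U$ would depend on $U$. We therefore remove the need for a multiplier by substituting powers of the variables. Such substitutions were studied in \cite{Rez89}, and by \cite{BKT} they do not suffice for arbitrary non-negative polynomials. They do suffice under a positive margin.

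\begin{proposition}\label{prop:power}
Let $A\subset\N_0^m$ be finite and non-empty, let $N=\sum_{\gamma\in A}X^{2\gamma}$ and let $\varepsilon,L>0$. There is an odd $q\in\N$ with the following property. If $g$ is supported on $A+A$, has coefficients in $[-L,L]$ and satisfies $g\geq\varepsilon N$ on $\R^m$, then $g(X_1^q,\dots,X_m^q)$ is sos.
\end{proposition}

The proof rests on the description of exponentially convex functions.

\begin{theorem}[Widder \cite{Wid}, Devinatz \cite{Dev}; see also \cite{Glo}]\label{thm:widder}
Let $O\subset\R^e$ be open and convex. Let $\Phi:2O\to\R$ be continuous and suppose that the kernel $\Phi(\gamma+\gamma')$ is positive semidefinite on $O$. Then $\Phi(\eta)=\int\exp\langle\eta,\xi\rangle\,\mathrm{d}\mu(\xi)$ on $2O$ for a positive measure $\mu$ on $\R^e$.
\end{theorem}

Let $\Gamma$ be the ring of rational numbers with odd denominator, let $P$ be the convex hull of $A$, and put $E=P\cap\Gamma^m$. For $\gamma\in E$ the monomial $X^\gamma$ is a well-defined function on $\R^m$. Let $\Sigma$ be the cone of sums of squares of linear combinations of these monomials. It lies in the vector space $W$ with basis $X^\eta$, $\eta\in E+E$.

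For a non-empty face $F$ of $P$, let $F^\circ$ be its relative interior and let $\Lambda_F$ consist of the vectors in $\Gamma^m$ that are parallel to $F$. Since $\Gamma$ is a principal ideal domain and $\Gamma^m/\Lambda_F$ is torsion-free, $\Lambda_F$ is a direct summand of $\Gamma^m$. The group $G_F=\Lambda_F/2\Lambda_F$ is a finite vector space over $\F_2$. Each of its classes is dense in the real span of $\Lambda_F$.

\begin{lemma}\label{lem:unit}
We have $N-X^{2\gamma}\in\Sigma$ for all $\gamma\in E$. In particular, $N$ is an order unit of $\Sigma$ in $W$.
\end{lemma}
\begin{proof}
Suppose that $\gamma=\theta\gamma'+(1-\theta)\gamma''$ for distinct $\gamma',\gamma''\in E$ and $0<\theta<1$. The three points lie on an arithmetic progression in $E$. The second differences of $X^{2\gamma}$ along this progression are squares. Hence $\theta X^{2\gamma'}+(1-\theta)X^{2\gamma''}-X^{2\gamma}\in\Sigma$.

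The claim is clear for vertices of $P$. By induction on the dimension of the face $F$ with $\gamma\in F^\circ$, it suffices to find such $\gamma',\gamma''$ on the relative boundary of $F$. Take a line through $\gamma$ that meets this boundary in the relative interiors of two facets $F_1,F_2$ of $F$. Let $\ell_i:\Lambda_F\to\Gamma$ be surjective and $\Gamma$-linear with kernel $\Lambda_{F_i}$. As $G_F$ is not the union of two proper subgroups, there is a class on which both $\ell_i$ take values outside $2\Gamma$. Such values are units of $\Gamma$. After a small perturbation the line has a direction $\beta$ in that class. It then meets $F_i$ in the point $\gamma+\ell_i(\gamma_i-\gamma)\ell_i(\beta)^{-1}\beta\in E$, where $\gamma_i$ is a vertex of $F_i$.

The last assertion follows since $X^{2\gamma}+X^{2\gamma'}\pm2X^{\gamma+\gamma'}\in\Sigma$.
\end{proof}

Call $\varphi:E+E\to\R$ \emph{positive} if the kernel $\varphi(\gamma+\gamma')$ is positive semidefinite on $E$. Equivalently, the functional $X^\eta\mapsto\varphi(\eta)$ is non-negative on $\Sigma$. In that case $\varphi(\gamma+\gamma')=\langle v_\gamma,v_{\gamma'}\rangle$ for vectors $v_\gamma$ in a real Hilbert space. By Lemma \ref{lem:unit} there is a constant $C$ with $\Vert v_\gamma\Vert^2\leq C$ for all $\gamma\in E$.

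\begin{lemma}\label{lem:interior}
Let $\varphi$ be positive and let $F$ be a non-empty face of $P$. There is a positive measure $\mu$ on $(\R\setminus\{0\})^m$ with $\varphi(\eta)=\int x^\eta\,\mathrm{d}\mu(x)$ for all $\eta\in(E+E)\cap2F^\circ$.
\end{lemma}
\begin{proof}
If $F$ is a vertex, a point mass suffices. Otherwise fix a vertex $\gamma_0$ of $F$. Let $\gamma\in E\cap F^\circ$, $\beta\in\Lambda_F$ and $J\in\N$ satisfy $\gamma\pm J\beta\in F$. The sequence $\psi_j=\Vert v_{\gamma+j\beta}\Vert^2$, $|j|\leq J$, is convex with values in $[0,C]$. Hence
\[ \Vert v_{\gamma+\beta}-v_{\gamma-\beta}\Vert^2=\psi_1+\psi_{-1}-2\psi_0\leq2C/J .\]
So for each class $c\in G_F$, the map $\gamma\mapsto v_\gamma$ on the dense subset $(\gamma_0+c)\cap F^\circ$ extends to a continuous map $v(\cdot,c)$ on $F^\circ$. By approximation,
\[ \langle v(\gamma,c),v(\gamma',c')\rangle=\Phi(\gamma+\gamma',c+c') \]
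for a continuous function $\Phi$ on $2F^\circ\times G_F$. Each $\eta\in(E+E)\cap2F^\circ$ is a sum of two points of $E\cap F^\circ$ close to $\eta/2$. Thus $\varphi(\eta)=\Phi(\eta,c)$, where $c$ is the class of $\eta-2\gamma_0$.

Expand $\Phi(\eta,c)=\sum_\chi\chi(c)\Phi_\chi(\eta)$ in the characters of $G_F$. The kernel $\Phi_\chi(\gamma+\gamma')$ is the Gram kernel of the vectors $|G_F|^{-1}\sum_c\chi(c)v(\gamma,c)$. Theorem \ref{thm:widder}, applied in the affine hull of $F$, gives positive measures $\mu_\chi$ on $\R^m$ with $\Phi_\chi(\eta)=\int\exp\langle\eta,\xi\rangle\,\mathrm{d}\mu_\chi(\xi)$. Since $\Lambda_F$ is a direct summand, there is $s\in\{\pm1\}^m$ with $\chi(\beta)=s^\beta$ for all $\beta\in\Lambda_F$. Then $\chi(\eta-2\gamma_0)=s^\eta$. We push $\mu_\chi$ forward along $\xi\mapsto(s_i\exp\xi_i)_i$ and sum over $\chi$.
\end{proof}

\begin{lemma}\label{lem:faces}
Let $\varphi$ be positive. There are positive measures $\mu_F$ on $(\R\setminus\{0\})^m$, one for each non-empty face $F$ of $P$, with
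\[ \varphi(\eta)=\sum_{F:\ \eta\in2F}\int x^\eta\,\mathrm{d}\mu_F(x)\qquad\text{for all }\eta\in E+E .\]
\end{lemma}
\begin{proof}
We remove the faces one at a time, in order of decreasing dimension. Suppose that $\varphi$ vanishes on $2(F')^\circ$ for all faces $F'\supsetneq F$, and let $\mu_F$ be given by Lemma \ref{lem:interior}. Let $H$ be the closed span of the $v_{\gamma'}$ with $\gamma'\in E\cap F^\circ$. Then $v_{\gamma'}\mapsto x^{\gamma'}$ identifies $H$ isometrically with a closed subspace of $L^2(\mu_F)$. We compute the orthogonal projection of $v_\gamma$ to $H$ for $\gamma\in E$. Let $\gamma'\in E\cap F^\circ$.

If $\gamma\notin F$, then $\gamma+\gamma'\in2(F')^\circ$ for a face $F'\supsetneq F$. So the projection is $0$.

If $\gamma\in F$, consider the points $\gamma_j=\gamma+2\cdot3^{-j}(\gamma'-\gamma)\in E\cap F^\circ$ for $j\geq1$. Since $\gamma_j-\gamma\in2\Gamma^m$, we have $x^{\gamma_j}\to x^\gamma$ pointwise. Fatou's lemma gives $\int x^{2\gamma}\,\mathrm{d}\mu_F\leq C$. As $|x^{\gamma_j}|\leq|x^\gamma|+|x^{\gamma'}|$, the convergence also holds in $L^2(\mu_F)$, and so $x^\gamma\in H$. Moreover $\gamma+\gamma'\in2F^\circ$, so that $\langle v_\gamma,v_{\gamma'}\rangle=\int x^\gamma x^{\gamma'}\,\mathrm{d}\mu_F$. Hence the projection is $x^\gamma$.

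Put $\varphi_F(\eta)=\int x^\eta\,\mathrm{d}\mu_F$ for $\eta\in2F$, and $\varphi_F(\eta)=0$ otherwise. A sum of two points of $P$ lies in $2F$ exactly when both lie in $F$. So $\varphi_F$ gives the Gram kernel of the projections, and $\varphi-\varphi_F$ gives that of the components orthogonal to $H$. Thus $\varphi-\varphi_F$ is positive. It vanishes on $2F^\circ$ and agrees with $\varphi$ outside $2F$, so we can continue with the next face.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:power}]
Let $g$ be as in the statement and put $h=g-\varepsilon N\geq0$. For a face $F$ let $h_F$ be the part of $h$ supported on $2F$. It is non-negative, being a limit of positive multiples of $h$ with rescaled variables. By Lemma \ref{lem:faces}, a functional that is non-negative on $\Sigma$ takes the value $\sum_F\int h_F\,\mathrm{d}\mu_F\geq0$ at $h$. Lemma \ref{lem:unit} and the separation theorem now give $g-\frac\varepsilon2N\in\Sigma$.

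Let $q$ be an odd common denominator of the exponents in such a representation. Then $g-\frac\varepsilon2N$ becomes sos under $X_i\mapsto X_i^q$. If $g'$ is supported on $A+A$ and close enough to $g$, then $g'-g+\frac\varepsilon2N$ is sos. So the same $q$ works in a neighborhood of $g$, and so does every odd multiple of $q$. The set of admissible $g$ is compact, and the claim follows.
\end{proof}

\section{Invariants of the general linear group over a finite field}\label{sec:GL}
Let $\F$ be a finite field and $V=\bigcup_n\F^n$. We take one variable $X_a$ for each $a\in V$. For a power series $f$ we now write $f^{(n)}$ for its truncation to the variables indexed by $\F^n$. Given linear forms $\ell=(\ell_1,\dots,\ell_{2d})$ that span the dual of $\F^m$, we define the \emph{pattern}
\[ P_\ell=\sum_{v\in V^m}X_{\ell_1(v)}\cdots X_{\ell_{2d}(v)} .\]
The $\GL(V)$-orbit of a tuple of vectors is determined by its linear relations. By M\"obius inversion, the patterns therefore span the $\GL(V)$-invariant homogeneous power series of degree $2d$. They take the place of the products of power sums. Some patterns are unbounded on the sphere, just as $p_1$ is. We call $P_\ell$ \emph{bounded} if its truncations are uniformly bounded on the unit spheres.

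\begin{lemma}\label{lem:patterns}
The pattern $P_\ell$ is bounded if and only if $\ell$ contains two disjoint bases. In that case each $P_\ell^{(n)}$ is balanced for the arrangement $V_a=\F a$, and $\Vert P_\ell^{(n)}\Vert_w\leq1$.
\end{lemma}
\begin{proof}
If there are two disjoint bases, split $\ell$ into two spanning $d$-tuples $\ell'$ and $\ell''$. The maps $v\mapsto\ell'(v)$ and $v\mapsto\ell''(v)$ are injective, and both tuples span the same subspace as $v$. So the matrix with entries $1$ at the positions $(\ell'(v),\ell''(v))$ is a partial permutation matrix. Its symmetrization gives a representation \eqref{eq:balanced} of norm at most $1$.

Otherwise, by Edmonds' base packing theorem \cite{Edm}, there is a subspace $T\subset\F^m$ such that the number $e$ of forms $\ell_i$ that do not vanish on $T$ is less than $2\dim T$. Let $x_0=1$, and let $x_a=|\F|^{-n/2}$ for $0\neq a\in\F^n$. Then $|x|^2\leq2$. The terms with $v\in T\otimes\F^n$ show that $P_\ell^{(n)}(x)\geq|\F|^{n(\dim T-e/2)}$, which tends to infinity.
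\end{proof}

For example, in odd characteristic $\sum X_aX_bX_{a+b}X_{a-b}$ is bounded, while $\sum X_aX_bX_cX_{a+b-c}$ is not.

\begin{corollary}\label{cor:GL}
Let $f=\sum c_\ell P_\ell$ be a linear combination of bounded patterns of degree $2d$. Put $L=\sum|c_\ell|$ and $\lambda_\infty=\inf_n\lambda(f^{(n)})$.
\begin{enumerate}
\item If $\lambda_\infty>0$, there are $k\in\N$ and an odd $q\in\N$ such that every truncation of $\big(\sum_aX_a^{2q}\big)^kf\big((X_a^q)_a\big)$ is sos.
\item For every $t>d$ we have
\[ 0\leq\lambda(f^{(t)})-\lambda_\infty\leq L\sqrt{\frac{2d(d-1)\log(t+1)}{t-d+1}} .\]
In particular, $\lambda_\infty$ can be computed to any precision if the $c_\ell$ are rational.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma \ref{lem:patterns} we have $\Vert f^{(n)}\Vert_w\leq L$ for all $n$. So (1) is Theorem \ref{thm:polya} with $r=1$, $b(m)=|\F|^m$ and $\kappa=L/\lambda_\infty$. For (2) we apply Corollary \ref{cor:degree} to $f^{(n)}$. By invariance, $f$ is at least $\lambda(f^{(t)})$ at every unit vector supported on a subspace of dimension at most $t$.
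\end{proof}

\section{Conclusion and open questions}
We have shown that the any-dimensional versions of the theorems of Reznick and P\'olya do not depend on a group action. In Theorem \ref{thm:reznick} the number of variables is replaced by the mixed norm. In Theorem \ref{thm:polya} it is replaced by the length of ladders, which is bounded for every arrangement of bounded rank.

Our results have three limitations. First, we do not claim that the exponent $4$ in Theorem \ref{thm:reznick} is optimal. Second, the exponent $k$ in Theorem \ref{thm:polya} is explicit, but $q$ comes from a compactness argument. We do not know an explicit bound for $q$, nor whether $q=1$ suffices at the price of a larger dimension-free $k$. For Example \ref{ex:balanced} (2) with $r=1$ it does, by Lemma \ref{lem:norm} and Theorem \ref{thm:reznick}. Third, for $r\geq2$ there are forms that are bounded on the sphere but not balanced, such as $\tr(X^3)^2$ in the entries of a matrix. Does Theorem \ref{thm:polya} (2) extend to all forms on tensors with bounded coefficients in whose monomials every index occurs in at least two factors?

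Finally, consider forms with an arbitrary Gram matrix of bounded operator norm. For these, dimension-free certificates do not exist \cite{HNW}. Our methods do not decide whether a degree polylogarithmic in $n$ suffices.

\begin{thebibliography}{99}
\small
\bibitem{BKS14} B. Barak, J. Kelner, and D. Steurer. Rounding sum-of-squares relaxations. In \emph{Proc. STOC}, 2014.
\bibitem{BKS17} B. Barak, P. Kothari, and D. Steurer. Quantum entanglement, sum of squares, and the log rank conjecture. In \emph{Proc. STOC}, 2017.
\bibitem{BRS} B. Barak, P. Raghavendra, and D. Steurer. Rounding semidefinite programming hierarchies via global correlation. In \emph{Proc. FOCS}, 2011.
\bibitem{Blo} A. T. Blomenhofer, S. Gribling, D. Henrion, M. Korda, P. Kumar, V. Magron, L. Slot, L. F. Vargas, and J. Vera. Optimal degree bounds for sum-of-squares representations. arXiv:2610.24638, 2026.
\bibitem{BKT} M. Bodirsky, M. Kummer, and A. Thom. Spectrahedral shadows and completely positive maps on real closed fields. \emph{J. Eur. Math. Soc.}, published online 2024.
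\bibitem{Bol} B. Bollob\'as. On generalized graphs. \emph{Acta Math. Acad. Sci. Hungar.}, 16:447--452, 1965.
\bibitem{BSS} S. Burgdorf, C. Scheiderer, and M. Schweighofer. Pure states, nonnegative polynomials and sums of squares. \emph{Comment. Math. Helv.}, 87:113--140, 2012.
\bibitem{DS} S. Debus and R. Schabert. Any-dimensional Positivstellens\"atze for symmetric functions. arXiv:2606.27551, 2026.
\bibitem{DS2} S. Debus and R. Schabert. Hilbert's 17th problem for symmetric functions: undecidability and a counterexample. arXiv:2611.16690, 2026.
\bibitem{Dev} A. Devinatz. The representation of functions as Laplace--Stieltjes integrals. \emph{Duke Math. J.}, 22:185--191, 1955.
\bibitem{Edm} J. Edmonds. Lehman's switching game and a theorem of Tutte and Nash-Williams. \emph{J. Res. Nat. Bur. Standards}, 69B:73--77, 1965.
\bibitem{FF} K. Fang and H. Fawzi. The sum-of-squares hierarchy on the sphere and applications in quantum information theory. \emph{Math. Program.}, 190:331--360, 2021.
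\bibitem{Glo} H. Gl\"ockner. Positive definite functions on infinite-dimensional convex cones. \emph{Mem. Amer. Math. Soc.}, 166(789), 2003.
\bibitem{HNW} A. W. Harrow, A. Natarajan, and X. Wu. Limitations of semidefinite programs for separable states and entangled games. \emph{Comm. Math. Phys.}, 366:423--468, 2019.
\bibitem{JWX} F. G. Jeronimo, P. Wu, and H. Xu. Optimal quantum de Finetti theorems via argmax rounding. arXiv:2608.02590, 2026.
\bibitem{LC} E. Levin and V. Chandrasekaran. Any-dimensional polynomial optimization via de Finetti theorems. arXiv:2507.15632, 2025.
\bibitem{Lov} L. Lov\'asz. Flats in matroids and geometric graphs. In \emph{Combinatorial Surveys}, pages 45--86. Academic Press, 1977.
\bibitem{Pol} G. P\'olya. \"Uber positive Darstellung von Polynomen. \emph{Vierteljschr. Naturforsch. Ges. Z\"urich}, 73:141--145, 1928.
\bibitem{PR} V. Powers and B. Reznick. A new bound for P\'olya's theorem with applications to polynomials positive on polyhedra. \emph{J. Pure Appl. Algebra}, 164:221--229, 2001.
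\bibitem{Rez89} B. Reznick. Forms derived from the arithmetic-geometric inequality. \emph{Math. Ann.}, 283:431--464, 1989.
\bibitem{Rez95} B. Reznick. Uniform denominators in Hilbert's seventeenth problem. \emph{Math. Z.}, 220:75--97, 1995.
\bibitem{Rie} C. Riener. On the degree and half-degree principle for symmetric polynomials. \emph{J. Pure Appl. Algebra}, 216:850--856, 2012.
\bibitem{Tim} V. Timofte. On the positivity of symmetric polynomial functions. Part I: General results. \emph{J. Math. Anal. Appl.}, 284:174--190, 2003.
\bibitem{Wid} D. V. Widder. Necessary and sufficient conditions for the representation of a function by a doubly infinite Laplace integral. \emph{Bull. Amer. Math. Soc.}, 40:321--326, 1934.
\end{thebibliography}

\end{document}
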